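\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\bD}{\overline{D}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\pd}[2]{\frac{\partial #1}{\partial #2}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\gr}{gr}

\title{THE INVERSE PROBLEM\\ FOR MULTICONTACT FIELD THEORIES}
\author{Claude}
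\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The inverse problem of the calculus of variations is studied for
action-dependent field theories with a given {\sl dissipation form} $\sigma$.
We prove that the Helmholtz obstructions disappear when $\sigma$ is not closed.
Near a point where $\dd\sigma$ does not vanish to infinite order, every system
with as many equations as unknowns is equivalent to the field equations of a
hyperregular first-order multicontact Lagrangian system, with no new degrees of
freedom besides the action variables. The condition on $\sigma$ is also
necessary, and for generic $\sigma$ the construction is global. When $\dd\sigma$
is a nonzero constant form, every such system is exactly the Herglotz expression
of an explicit higher-order Lagrangian in the original unknowns. In particular,
the Navier--Stokes equations have a second-order action-dependent Lagrangian in
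the velocity and the pressure. In the time-dependent case they have none, of any
order, whose dissipation form is closed.
\end{abstract}

\noindent\textbf{MSC\,2020 codes:}
{\sl Primary:} 49N45, 70S05, 58E30.
{\sl Secondary:} 53D10, 58A20, 35Q30.

{\setcounter{tocdepth}{2}\small\tableofcontents}

\section{Introduction}

Deciding which differential equations come from a Lagrangian is one of the
oldest questions of mathematical physics. Its classical answer goes back to
H.~von Helmholtz \cite{He}: a system is, locally, an Euler--Lagrange expression
if and only if its linearization is formally self-adjoint
(see \cite{AD,An,Ol}, and \cite{PMM} for recent work on ordinary differential
equations). Dissipative equations usually fail this test. P.S.~Bauer \cite{Bau}
pointed this out for linear mechanical systems. C.B.~Millikan \cite{Mi} and
B.A.~Finlayson \cite{Fi} did so for the steady Navier--Stokes equations, within
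restricted classes of Lagrangians.

There are two general ways around the obstruction. The first, due to H.~Bateman
\cite{Bat} and developed for instance in \cite{Ga}, doubles the unknowns. The new
fields obey differential equations of their own, so the theory acquires solutions
that the original one did not have. The second, due to E.~Tonti \cite{To}, uses
integral operators and gives up locality.

A third approach starts with G.~Herglotz \cite{Her}, who let the Lagrangian
depend on the action. It was carried over to several independent variables in
\cite{GGB,LPAF,GLMR} and given geometric form in \cite{GGMRR}. The
{\sl multicontact formulation} of M.~de Le\'on, J.~Gaset, M.C.~Mu\~noz-Lecanda,
X.~Rivas and N.~Rom\'an-Roy \cite{LGMRR} (see also \cite{LIRRV}) isolates the
mechanism. The dependence on the action defines a $1$-form $\sigma$, the
{\sl dissipation form}, and the field equations are the usual ones with $\dd$
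replaced by $\overline\dd=\dd+\sigma\wedge$. The form $\sigma$ need not be closed.

This framework has been applied to damped equations one at a time, which leaves
the question of how far it reaches: {\sl which partial differential equations are
the field equations of an action-dependent Lagrangian?} The closest work is
\cite{LGL}, where the question is treated for contact mechanics. For fields we
know of no general answer, nor of an action-dependent Lagrangian for the heat or
Navier--Stokes equations that avoids independent additional fields.

Our aim is to answer this question, using the fact that $\overline\dd{}^2$ is the
wedge product with $\dd\sigma$. This fact has no counterpart in mechanics, where
the base is one-dimensional. We obtain the following results for systems with as
many equations as unknowns, of any order and with any smooth nonlinearity.
\begin{enumerate}[{\rm (1)}]
\item If $\dd\sigma$ is a nonzero constant form, every system is the Herglotz
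expression of a Lagrangian in the original unknowns (Theorem \ref{thm:exact}).
\item If $\dd\sigma$ vanishes nowhere, order two suffices for symmetric
first-order systems with diffusion, which include the Navier--Stokes equations
(Theorem \ref{thm:second}).
\item If some jet of $\dd\sigma$ vanishes nowhere, every system is equivalent to
a hyperregular first-order multicontact system (Theorem \ref{thm:main}).
\item If $\dd\sigma$ vanishes to infinite order at a single point, this already
fails for the heat equation and for the time-dependent Navier--Stokes equations
(Theorem \ref{thm:nogo}).
\end{enumerate}
The meaning of (1)--(3) should be kept in mind. For non-closed $\sigma$, the
Herglotz equations express the stationarity, at each point, of an action attached
to that point (Proposition \ref{prop:principle}). They are not, in general, the
equations for the critical points of a single functional, and (4) shows that this
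cannot be repaired for the heat equation.

Three ideas are borrowed. Inverting a differential operator algebraically by
means of commutators is in the spirit of M.~Gromov \cite[\S2.3.8]{Gr}. Replacing a
product of operators by a chain of new unknowns is G.~Higman's linearization
trick \cite{Hi}. Regularizing a Lagrangian with Jacobian terms goes back to
P.~Dedecker \cite{De}; see also \cite{KS}.

The contents are as follows. Section \ref{s:pre} recalls the multicontact
equations and states the problem. Section \ref{s:curv} studies the effect of
$\dd\sigma$ on the Herglotz operator. Lagrangians in the original fields are
constructed in Section \ref{s:exact}, and first-order Lagrangian and Hamiltonian
systems in Section \ref{s:first}. Section \ref{s:var} contains the variational
interpretation and the obstruction. Examples are given in Section \ref{s:ex}.

Throughout, $M$ is a smooth second countable manifold of dimension $m\geq2$ with
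a volume form $\omega$, and charts are chosen so that $\omega=\dd^mx$. Data are
smooth and real, and repeated upper and lower indices are summed.

\section{Preliminary concepts}\label{s:pre}

\subsection{Review on multicontact Lagrangian systems}

We follow \cite{LGMRR}. Let $\pi\colon M\times\R^N\to M$ be the configuration
bundle, and let $\mathcal P=J^1\pi\times_M\Lambda^{m-1}\mathrm T^*M$ have
coordinates $(x^\mu,y^i,y^i_\mu,s^\mu)$. A function $L$ on $\mathcal P$ defines
\[
\Theta_L=-\pd{L}{y^i_\mu}\,\dd y^i\wedge\dd^{m-1}x_\mu
+\Big(y^i_\mu\pd{L}{y^i_\mu}-L\Big)\dd^mx+\dd s^\mu\wedge\dd^{m-1}x_\mu\,,
\qquad \sigma=-\pd{L}{s^\mu}\,\dd x^\mu\,.
\]
If the Hessian of $L$ in the variables $y^i_\mu$ is invertible, then
$(\Theta_L,\omega)$ is a multicontact structure with dissipation form $\sigma$.
Its field equations are the {\sl Herglotz--Euler--Lagrange equations}
\begin{equation}\label{eq:HEL}
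\pd{}{x^\mu}\Big(\pd{L}{y^i_\mu}\Big)=\pd{L}{y^i}+\pd{L}{s^\mu}\pd{L}{y^i_\mu}\,,
\qquad \pd{s^\mu}{x^\mu}=L\,.
\end{equation}
The Lagrangian is \textbf{hyperregular} if the Legendre map
$p^\mu_i=\partial L/\partial y^i_\mu$ is a diffeomorphism. In that case
\eqref{eq:HEL} is equivalent to the multicontact Hamilton--de Donder--Weyl
equations of $H=p_i^\mu y^i_\mu-L$.

We prescribe $\sigma$ as a $1$-form on $M$, which amounts to taking
\begin{equation}\label{eq:L}
L=L_0-\sigma_\mu(x)\,s^\mu\,,
\end{equation}
with $L_0$ independent of $s$. Every Lagrangian with closed dissipation form is
of this type, since a closed form $\sigma_\mu\dd x^\mu$ on $\mathcal P$ has
coefficients that depend only on $x$. Let $D_\mu$ be the total derivatives, and
put
\[
\bD_\mu=D_\mu+\sigma_\mu\,,\qquad
F_{\mu\nu}=\partial_\mu\sigma_\nu-\partial_\nu\sigma_\mu\,,\qquad
\text{so that}\quad[\bD_\mu,\bD_\nu]=F_{\mu\nu}\,.
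\]
Then \eqref{eq:HEL} splits into an equation for the fields and an
{\sl action equation}:
\begin{equation}\label{eq:split}
\pd{L_0}{y^i}-\bD_\mu\pd{L_0}{y^i_\mu}=0\,,\qquad\qquad \bD_\mu s^\mu=L_0\,.
\end{equation}
The first does not contain $s$. The second can always be solved locally, as a
linear ordinary differential equation for one component of $s$.

\subsection{Differential systems and the inverse problem}

A {\sl differential function} is a smooth function on a jet bundle of finite
order. A \textbf{system} for $n$ fields $u=(u^1,\dots,u^n)$ is an $n$-tuple $\Phi$
of differential functions of $u$. We write $\langle\Phi\rangle$ for the ideal of
differential functions generated by $\Phi$ and its total derivatives.

\begin{definition}\label{def:equiv}
A system $\Psi$ for the fields $(u,z)$ is \textbf{equivalent} to a system $\Phi$
for the fields $u$ if there are differential functions $Z(u)$ such that
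$\langle\Psi\rangle=\langle\Phi,\,z-Z(u)\rangle$.
\end{definition}

In this situation $u\mapsto(u,Z(u))$ is a bijection between the solutions of the
two systems, over every open set. Thus the auxiliary fields $z$ carry no degrees
of freedom. By Hadamard's lemma we may replace $z$ by $Z(u)$ in any differential
function, modulo the ideal. In particular, equivalence is transitive.

The inverse problem has two versions. In the {\sl exact} version one asks that
$\Phi$ be the Herglotz expression of some $L_0$. In the version {\sl up to
equivalence} one asks that such an expression be equivalent to $\Phi$.

\section{The curvature of the dissipation form}\label{s:curv}

\subsection{Motivational guidelines}

Let $\Phi$ be of first order. Bateman's Lagrangian $\lambda\cdot\Phi(u)$ yields
$\Phi=0$, together with an unwanted differential equation for $\lambda$. Suppose
that we had a Lagrangian $B(\alpha,\beta)$ whose variation with respect to
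$\alpha$ is $\beta$ and whose variation with respect to $\beta$ is zero. Consider
\[
\lambda\cdot\Phi(u)+B(u,\chi)+B(\chi,\lambda)\,.
\]
Varying $\chi$ gives $\lambda=0$. Varying $u$ then gives $\chi=0$, and varying
$\lambda$ gives $\Phi=0$. So the additional fields disappear.

For closed $\sigma$, self-adjointness forbids such a {\sl one-way coupling}.
However, for any bivector field $b$ the Lagrangian
$\bD_\mu(b^{\mu\nu}\alpha_\nu\beta)$ is of first order, and its variations turn
out to be $\frac12F_{\mu\nu}b^{\mu\nu}\beta$ and $0$. Hence one-way couplings
exist wherever $\dd\sigma\neq0$. The rest of this section develops this
observation.

\subsection{The Herglotz operator}

Let $\E_i=\sum_I(-1)^{|I|}D_I\circ\partial/\partial y^i_I$ be the Euler operator,
where the sum is over unordered multi-indices. We denote by $\bD_{(I)}$ the
average, over all orderings of $I$, of the corresponding products of the
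$\bD_\mu$.

\begin{definition}
In a chart of $M$, the \textbf{Herglotz operator} of $\sigma$ is
\[
\E^\sigma_i(L_0)=\sum_I(-1)^{|I|}\,\bD_{(I)}\pd{L_0}{y^i_I}\,.
\]
\end{definition}

For first-order Lagrangians this is the expression in \eqref{eq:split}. For
$\sigma=\dd\varphi$ it is $e^{-\varphi}\E(e^\varphi L_0)$, in agreement with the
higher-order theory for closed forms in \cite{GLMR}. For a point $x$ and nearby
points $x'$, put
\[
W_x(x')=\exp\int_{[x,x']}\sigma\,,\qquad
A_\mu(x')=\partial_\mu\log W_x(x')-\sigma_\mu(x')\,,
\]
where $[x,x']$ is the straight segment and derivatives are taken in $x'$.

\begin{lemma}\label{lem:W}
At every point $x$ we have $\E^\sigma(L_0)(x)=\E(W_xL_0)(x)$. Moreover,
\begin{equation}\label{eq:A}
A_\mu(x')=\tfrac12F_{\mu\nu}(x)\,(x'-x)^\nu+O(|x'-x|^2)\,,
\end{equation}
and the remainder vanishes if the $F_{\mu\nu}$ are constant. On Lagrangians of
order at most two, $\E^\sigma$ does not depend on the chart.
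\end{lemma}
\begin{proof}
Along the ray $x+tv$ we have $\dd W_x/\dd t=\sigma(v)W_x$. Hence
$(v^\mu D_\mu)^r(W_xG)=W_x(v^\mu\bD_\mu)^rG$ on this ray, for every differential
function $G$. Setting $t=0$ and comparing coefficients in $v$ gives
$D_I(W_xG)(x)=\bD_{(I)}G(x)$, which proves the first claim.

With $\zeta=x'-x$ we have
$\log W_x=\sigma_\nu(x)\zeta^\nu+\frac12\partial_\rho\sigma_\nu(x)\zeta^\rho\zeta^\nu+O(|\zeta|^3)$,
and \eqref{eq:A} follows. If $F$ is constant, then $\sigma$ is locally the sum of
an exact form, which does not contribute to $A$, and a form with linear
coefficients, for which the expansion is exact.

Finally, the $2$-jet of $W_x$ at $x$ is characterized by three conditions:
$W_x(x)=1$, the form $\dd\log W_x-\sigma$ vanishes at $x$, and its derivative at
$x$ is skew-symmetric. They do not depend on the chart, and only this $2$-jet
enters $\E(W_xL_0)(x)$ when $L_0$ has order at most two.
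\end{proof}

The Euler operator annihilates divergences, but the Herglotz operator does not
annihilate their twisted analogues.

\begin{proposition}\label{prop:div}
For any differential functions $f^\mu$,
\begin{equation}\label{eq:div}
\E^\sigma(\bD_\mu f^\mu)(x)=-\E(W_xA_\mu f^\mu)(x)\,.
\end{equation}
In particular, if the $f^\mu$ are of first order, then
\begin{equation}\label{eq:div1}
\E^\sigma_i(\bD_\mu f^\mu)=\frac12F_{\mu\nu}\pd{f^\mu}{y^i_\nu}\,.
\end{equation}
\end{proposition}
\begin{proof}
We have $W_x\bD_\mu f^\mu=D_\mu(W_xf^\mu)-W_xA_\mu f^\mu$, so \eqref{eq:div}
follows from Lemma \ref{lem:W}. Since $A_\mu(x)=0$, for first-order $f^\mu$ the
only term that survives at $x$ is
$(\partial_\nu A_\mu)\,\partial f^\mu/\partial y^i_\nu$. Now apply \eqref{eq:A}.
\end{proof}

\subsection{Dissipation forms of finite type}

\begin{definition}
The form $\sigma$ is of \textbf{finite type} if, for some $\ell\geq0$, the
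$\ell$-jet of $\dd\sigma$ vanishes nowhere. It is \textbf{formally closed} at
$x_0$ if $\dd\sigma$ vanishes to infinite order at $x_0$.
\end{definition}

If $\sigma$ is not formally closed at $x_0$, it is of finite type near $x_0$. On a
compact manifold, finite type is therefore the same as being nowhere formally
closed. The space of $1$-jets of closed $2$-forms at a point has dimension greater
than $m$. By Thom's transversality theorem, a generic $\sigma$ on any $M$ is thus
of finite type, with $\ell=1$.

From now on we fix vector fields $X_1,\dots,X_q$ that span $\mathrm TM$ at every
point. Let $\cD$ be the ring of linear differential operators on functions on $M$.
For an operator $P=X+f$ of order at most one, put
\[
P^\dagger=-X-\dv X-\sigma(X)+f\,.
\]
The reason for this definition is that, for scalar fields $\alpha$ and $\beta$,
\begin{equation}\label{eq:dagger}
\E^\sigma_\alpha(\alpha P\beta)=P\beta\,,\qquad
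\E^\sigma_\beta(\alpha P\beta)=P^\dagger\alpha\,.
\end{equation}

\begin{lemma}\label{lem:ideal}
Let $\sigma$ be of finite type.
\begin{enumerate}[{\rm (1)}]
\item There are finitely many words $(P_{a,1},\dots,P_{a,r_a})$ of operators of
order at most one such that
\[
\sum_aP_{a,1}\cdots P_{a,r_a}=1\,,\qquad
\sum_aP_{a,r_a}^\dagger\cdots P_{a,1}^\dagger=0\,.
\]
\item There is a linear differential operator $R$ from functions to vector fields
such that $\bD_\mu(Rh)^\mu=h$ for every function $h$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first make an observation. Suppose that an ideal of $C^\infty(M)$ contains all
the functions $\dd\sigma(X,Y)$ and is stable under vector fields. Then it contains
the finitely many functions $X_{i_1}\cdots X_{i_j}\big(\dd\sigma(X_a,X_b)\big)$
with $j\leq\ell$. These have no common zero, so the sum of their squares is
invertible and the ideal contains $1$.

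(1) Let $\mathcal W\subset\cD\times\cD$ consist of the finite sums of pairs
$(P_1\cdots P_r,\,P_r^\dagger\cdots P_1^\dagger)$, and let
$\mathcal I=\{Q\mid(Q,0)\in\mathcal W\}$. Adding a letter at either end of each
word shows that $\mathcal I$ is stable under left and right multiplication by
operators of order at most one. Hence the functions in $\mathcal I$ form an ideal,
which is stable under vector fields because $Xf=[X,f]$. Next,
\[
Y^\dagger X^\dagger-X^\dagger Y^\dagger-[X,Y]^\dagger=-\dd\sigma(X,Y)\,,
\]
as one sees from $\dv[X,Y]=X(\dv Y)-Y(\dv X)$. So the combination of words
$XY-YX-[X,Y]+\dd\sigma(X,Y)$ gives the pair $(\dd\sigma(X,Y),0)$. By the
observation, $1\in\mathcal I$.

(2) Let $\mathcal J$ be the left ideal of $\cD$ generated by the operators
$\widehat X=X-\sigma(X)$. It contains
$\widehat{[X,Y]}-[\widehat X,\widehat Y]=\dd\sigma(X,Y)$. If it contains a function
$f$, it also contains $[\widehat X,f]=Xf$. Therefore
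$1=\sum_iQ_i\widehat X_i$ for some $Q_i\in\cD$. Taking ordinary formal adjoints
with respect to $\omega$, we get $1=\sum_iX_i^\dagger Q_i^*$. Since
$X^\dagger g=-\bD_\mu(gX^\mu)$, we may take $Rh=-\sum_i(Q_i^*h)X_i$.
\end{proof}

\section{Lagrangians in the original fields}\label{s:exact}

\subsection{The case of constant curvature}

\begin{theorem}\label{thm:exact}
Let $M\subset\R^m$ be open, and let $\dd\sigma$ have constant coefficients, with
$F_{12}\neq0$. Let $\Phi=(\Phi_1,\dots,\Phi_n)$ be any system of order $k$, and
put $r=k+1$. Then the Lagrangian
\begin{equation}\label{eq:universal}
L_0=\frac1{r!}\Big(\frac2{F_{12}}\Big)^r\;\bD_1^{\,r}\big(\Phi_i\,D_2^{\,r}u^i\big)\,,
\end{equation}
which has order at most $2k+2$, satisfies $\E^\sigma(L_0)=\Phi$.
\end{theorem}
\begin{proof}
Fix $x$ and write $W=W_x$. By Lemma \ref{lem:W} we have
$A_1=\frac12F_{1\nu}(x'-x)^\nu$, which does not depend on $x'^1$. Hence, for every
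$j\geq0$ and every differential function $g$,
\[
A_1^jW\,\bD_1g=D_1(A_1^jWg)-A_1^{j+1}Wg\,.
\]
Let $f=\Phi_iD_2^{\,r}u^i$. Applying this identity $r$ times, we obtain
\[
\E^\sigma_i(\bD_1^{\,r}f)(x)=(-1)^r\,\E_i(A_1^rWf)(x)
=(-1)^r\sum_I(-1)^{|I|}D_I\Big(A_1^rW\pd{f}{u^i_I}\Big)(x)\,.
\]
The function $A_1^r$ vanishes to order $r$ at $x$, so the terms with $|I|<r$ are
zero. Since $\Phi$ has order less than $r$, the only other multi-index that occurs
is $I=(2,\dots,2)$, of length $r$, and there $\partial f/\partial u^i_I=\Phi_i$.
In this term all $r$ derivatives must fall on $A_1^r$. The result is
$r!\,(F_{12}/2)^r\,\Phi_i(x)$.
\end{proof}

Thus the single form $\sigma=x^1\dd x^2$ serves for all systems, and the exact
inverse problem for it has no integrability conditions.

\subsection{Second-order Lagrangians for variable curvature}

For an important class of equations the order can be lowered to two, where the
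Herglotz operator is intrinsic, and $\dd\sigma$ need not be constant.

\begin{definition}
A first-order system $G$ is \textbf{symmetric} if each matrix
$\partial G_i/\partial u^j_\mu$ is symmetric in $i,j$.
\end{definition}

\begin{theorem}\label{thm:second}
Suppose that $\dd\sigma$ vanishes nowhere on $M$. Let $G$ be a symmetric system,
and let $L'$ be a first-order Lagrangian such that
$\partial^2L'/\partial u^i_\mu\partial u^j_\nu$ is symmetric in $i,j$. Then there
is a global Lagrangian $L_0(u)$ of order at most two with
$\E^\sigma(L_0)=\E(L')+G$.
\end{theorem}
\begin{proof}
We have $\E^\sigma_i(L')=\E_i(L')-\sigma_\mu\,\partial L'/\partial u^i_\mu$, and
the last term is a symmetric system. It is therefore enough to treat $L'=0$.

Near any point choose a vector field $X$ such that the $1$-form
$\theta_\nu=\frac12X^\mu F_{\mu\nu}$ does not vanish, and a vector field $Y$ with
$\theta(Y)=1$. Decompose the first derivatives as
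\[
u^i_\mu=c^i_\mu+\theta_\mu w^i\,,\qquad w^i=Y^\mu u^i_\mu\,.
\]
For fixed $x$, $u$ and $c$, the map $w\mapsto G(x,u,c+\theta\otimes w)$ has a
symmetric Jacobian. It is thus the gradient of
\[
f=\int_0^1w^i\,G_i(x,u,c+t\,\theta\otimes w)\,\dd t\,.
\]
This means that $\theta_\nu\,\partial f/\partial u^i_\nu=G_i$, so the functions
$f^\mu=X^\mu f$ satisfy
$\frac12F_{\mu\nu}\,\partial f^\mu/\partial u^i_\nu=G_i$. This relation is linear
over $C^\infty(M)$ in $f^\mu$, so the local solutions can be glued with a
partition of unity on $M$. By \eqref{eq:div1}, $L_0=\bD_\mu f^\mu$ has the
required property.
\end{proof}

\section{Multicontact Lagrangian and Hamiltonian realizations}\label{s:first}

We now return to the first-order equations \eqref{eq:HEL}, on an arbitrary
manifold. In this section $\sigma$ is any form of finite type.

\subsection{One-way couplings}

\begin{lemma}\label{lem:oneway}
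There is a Lagrangian $\Lambda(\alpha,\beta;\eta)$ in two scalar fields
$\alpha,\beta$ and finitely many further fields $\eta$, of first order and affine
in the derivatives, with the following properties.
\begin{enumerate}[{\rm (1)}]
\item $\langle\E^\sigma_\eta\Lambda\rangle=\langle\eta-K(\alpha,\beta)\rangle$ for
a linear differential operator $K$.
\item Modulo this ideal, $\E^\sigma_\alpha\Lambda\equiv\beta$ and
$\E^\sigma_\beta\Lambda\equiv0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given a word $(P_1,\dots,P_r)$, introduce fields $\alpha_j,\beta_j$ for
$1\leq j\leq r-1$. Write $\alpha_0=\alpha$ and $\beta_r=\beta$, and consider
\[
\alpha_0P_1\beta_1+\sum_{j=1}^{r-1}\alpha_j\,(P_{j+1}\beta_{j+1}-\beta_j)\,.
\]
By \eqref{eq:dagger}, the Herglotz expressions of the new fields are
$P_{j+1}\beta_{j+1}-\beta_j$ and $P_j^\dagger\alpha_{j-1}-\alpha_j$. They generate
the same ideal as
\[
\beta_j-P_{j+1}\cdots P_r\beta\,,\qquad \alpha_j-P_j^\dagger\cdots P_1^\dagger\alpha
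\qquad(1\leq j\leq r-1)\,.
\]
Modulo this ideal, the expressions of $\alpha$ and $\beta$ are
$P_1\cdots P_r\beta$ and $P_r^\dagger\cdots P_1^\dagger\alpha$. Let $\Lambda$ be
the sum of these Lagrangians over the words of Lemma \ref{lem:ideal}(1), with
separate new fields for each word.
\end{proof}

\subsection{The singular realization}

\begin{proposition}\label{prop:affine}
For every system $\Phi$ there is a first-order Lagrangian $L_1$, affine in the
derivatives, such that $\E^\sigma(L_1)$ is equivalent to $\Phi$.
\end{proposition}
\begin{proof}
Let $k$ be the order of $\Phi$. For an ordered word $I=(i_1,\dots,i_j)$ with
$0\leq j\leq k$, put $X_I=X_{i_1}\cdots X_{i_j}$. The map
$j^k_xu\mapsto(X_Iu(x))_I$ is an injective morphism of vector bundles, so it has a
left inverse. Hence $\Phi=b\big(x,(X_Iu)_I\big)$ for a smooth map $b$ defined for
all values of its arguments. Introduce $\R^n$-valued fields $v_I$, with
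$v_\emptyset=u$, and let $G(v)$ be the system
\[
v_{iI}-X_iv_I\quad(|I|<k)\,,\qquad\qquad b(x,v)\,.
\]
It has as many equations as unknowns, it is affine in the first derivatives, and
it is equivalent to $\Phi$.

Number the scalar components of $v$ and of $G$ by an index $A$. With new fields
$\lambda_A$, $\chi_A$, $\eta_A$ and $\eta'_A$, define
\[
L_1=\sum_A\Big(\lambda_AG_A(v)+\Lambda(v_A,\chi_A;\eta_A)
+\Lambda(\chi_A,\lambda_A;\eta'_A)\Big)\,.
\]
By Lemma \ref{lem:oneway}, the Herglotz expressions of $\eta_A$ and $\eta'_A$
determine these fields in terms of $(v,\chi,\lambda)$. Modulo them,
\[
\E^\sigma_{\chi_A}L_1\equiv\lambda_A\,,\qquad
\E^\sigma_{\lambda_A}L_1\equiv G_A(v)\,,\qquad
\E^\sigma_{v_A}L_1\equiv\chi_A+\E^\sigma_{v_A}\Big(\sum_B\lambda_BG_B\Big)\,.
\]
The last term belongs to $\langle\lambda\rangle$. Consequently,
\[
\langle\E^\sigma L_1\rangle=
\big\langle\,G(v),\ \lambda,\ \chi,\ \eta_A-K(v_A,0),\ \eta'_A\,\big\rangle\,.
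\]
So $\E^\sigma(L_1)$ is equivalent to $G$, and hence to $\Phi$.
\end{proof}

\subsection{The hyperregular realization}

\begin{theorem}\label{thm:main}
Let $\sigma$ be a $1$-form of finite type on $M$, and let $\Phi$ be any system.
There is a global first-order Lagrangian $L_0$ such that:
\begin{enumerate}[{\rm (1)}]
\item $L=L_0-\sigma_\mu s^\mu$ is hyperregular, so $(\Theta_L,\omega)$ is a
multicontact structure with dissipation form $\sigma$.
\item $\E^\sigma(L_0)$ is equivalent to $\Phi$, and the auxiliary fields are given
by linear differential operators applied to $u$.
\item Every solution of $\Phi=0$ lifts to a solution of \eqref{eq:HEL} on the same
domain. The lift is unique up to adding to $s$ a solution of $\bD_\mu s^\mu=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $L_1$ from Proposition \ref{prop:affine}, and call its fields $y\in\R^N$.
Adding a field $y'$ with Lagrangian $\frac12y'^2$ gives an equivalent system, so
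we may assume that $2^q$ divides $N$. Then there are real $N\times N$ matrices
$\Gamma_1,\dots,\Gamma_q$ with $\Gamma_i\Gamma_j+\Gamma_j\Gamma_i=2\delta_{ij}$.
For instance, take exterior plus interior multiplication on $\Lambda^\bullet\R^q$,
and form direct sums. Put
\[
g^{\mu\nu}=\sum_iX_i^\mu X_i^\nu\,,\qquad\gamma^\mu=\sum_iX_i^\mu\Gamma_i\,,\qquad
\gamma^{\mu\nu}=\gamma^\mu\gamma^\nu-g^{\mu\nu}\,.
\]
The tensor $g^{\mu\nu}$ is positive definite and
$\gamma^\mu\gamma^\nu+\gamma^\nu\gamma^\mu=2g^{\mu\nu}$. Hence
$\gamma^{\mu\nu}=-\gamma^{\nu\mu}$.

The map $(\psi_\nu)\mapsto(\gamma^{\mu\nu}\psi_\nu)$ is invertible. Indeed, suppose
that $\gamma^{\mu\nu}\psi_\nu=0$ and put $\phi=\gamma^\nu\psi_\nu$. Then
$\psi_\nu=g_{\nu\mu}\gamma^\mu\phi$, so
$\phi=g_{\nu\mu}\gamma^\nu\gamma^\mu\phi=m\phi$. As $m\geq2$, we get $\phi=0$ and
$\psi=0$.

Introduce $N$ more fields $z$, and define
\[
L_0=L_1+\bD_\mu\big(z_\nu\cdot\gamma^{\mu\nu}y\big)+\tfrac12|z|^2\,.
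\]
The second derivatives of $z$ cancel by skew-symmetry, so $L_0$ is of first order.
It is the sum of $z_\nu\cdot\gamma^{\mu\nu}y_\mu$ and terms that are affine in the
derivatives. On each fiber the Legendre map is therefore affine, with invertible
linear part. This proves (1).

By \eqref{eq:div1},
\[
\E^\sigma_yL_0=\E^\sigma_yL_1\,,\qquad
\E^\sigma_zL_0=z+\tfrac12F_{\mu\nu}\gamma^{\mu\nu}y\,.
\]
So $\E^\sigma(L_0)$ is equivalent to $\E^\sigma(L_1)$. All the auxiliary fields
introduced here and in Proposition \ref{prop:affine} are linear differential
expressions in $u$, and (2) follows. For (3), evaluate $L_0$ on the lifted fields
and take $s=R(L_0)$, with $R$ as in Lemma \ref{lem:ideal}(2).
\end{proof}

Passing to the Hamiltonian side through the Legendre map gives the following.

\begin{corollary}
If $\sigma$ is of finite type, then for every system $\Phi$ there is a Hamiltonian
$H=H_0(x,y,p)+\sigma_\mu s^\mu$ such that the solutions of
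\[
\pd{y^i}{x^\mu}=\pd{H_0}{p^\mu_i}\,,\qquad
\pd{p^\mu_i}{x^\mu}+\sigma_\mu p^\mu_i=-\pd{H_0}{y^i}
\]
correspond bijectively, through differential operators, to the solutions of
$\Phi=0$.
\end{corollary}

\section{Variational formulation}\label{s:var}

\subsection{The action attached to a point}

The function $W_x$ is the integrating factor of Herglotz's ordinary differential
equation for the action, taken along the rays that issue from $x$. In a small
coordinate ball $U$ around $x$, it defines the functional
$\mathbb A_x(y)=\int_UW_x\,L_0(y)\,\omega$.

\begin{proposition}\label{prop:principle}
A field $y$ satisfies $\E^\sigma(L_0)=0$ at $x$ if and only if
\[
\lim_{\varepsilon\to0^+}\ \varepsilon^{-m}\,\frac{\dd}{\dd t}\Big|_{t=0}
\mathbb A_x\Big(y+t\,\phi\Big(\frac{\cdot-x}{\varepsilon}\Big)\Big)=0
\qquad\text{for every }\phi\in C_c^\infty(\R^m,\R^N)\,.
\]
\end{proposition}
\begin{proof}
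The derivative equals
$\int\E(W_xL_0)(x')\cdot\phi\big((x'-x)/\varepsilon\big)\,\dd^mx'$. By Lemma
\ref{lem:W}, the limit is $\E^\sigma(L_0)(x)\cdot\int\phi$.
\end{proof}

If $\sigma=\dd\varphi$, all the densities $W_xL_0$ are constant multiples of
$e^\varphi L_0$, and we recover a single variational principle.

\subsection{The obstruction in the formally closed case}

Write the coordinates of a chart as $(t,x^1,\dots,x^d)$, with $d=m-1$, and let
$\nu>0$. We consider the heat equation $u_t-\nu\nabla^2u=0$ and, for $d\geq2$, the
Navier--Stokes equations
\begin{equation}\label{eq:NS}
u_t+(u\cdot\nabla)u+\nabla p-\nu\nabla^2u=0\,,\qquad\dv u=0\,.
\end{equation}

\begin{theorem}\label{thm:nogo}
Let $\sigma$ be formally closed at $x_0$. Then, on no neighborhood of $x_0$ is the
heat equation, or the system \eqref{eq:NS}, equivalent to a system
$\E^\sigma(L_0)$. This holds for Lagrangians $L_0$ of any order and with any
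number of auxiliary fields.
\end{theorem}
\begin{proof}
Let $\widehat\cD$ be the Noetherian domain of differential operators whose
coefficients are formal power series at $x_0$. For a square matrix $Q$ over
$\widehat\cD$, let $\mathcal M(Q)$ be the quotient of the free left module of row
vectors by the rows of $Q$, and let $Q^*$ be the formal adjoint.

Let $\Phi$ be one of the two systems, and let $S$ be its linearization at the zero
solution. It has constant coefficients. If $(\tau,\xi)$ stands for
$(\partial_t,\nabla)$, then
\begin{equation}\label{eq:det}
\det S=\tau-\nu|\xi|^2\qquad\text{or}\qquad
\det S=-|\xi|^2\,(\tau-\nu|\xi|^2)^{d-1}\,,
\end{equation}
respectively. Suppose that
$\langle\E^\sigma L_0\rangle=\langle\Phi,z-Z(u)\rangle$. We show that
$\mathcal M(S)\cong\mathcal M(S^*)$, and then that this is false.

By the formal Poincar\'e lemma and Borel's theorem, there is a smooth function
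$\varphi$ such that $\sigma-\dd\varphi$ vanishes to infinite order at $x_0$. Let
$P$ be the Taylor series at $x_0$ of the linearization of
$e^\varphi\E^\sigma(L_0)$ along the solution $(0,Z(0))$. It is also the Taylor
series of the linearization of the Euler--Lagrange expression
$\E(e^\varphi L_0)$. Hence $P=P^*$.

The linearization of $(\Phi,z-Z(u))$ has the form $Q=\diag(S,1)\,V$, where $V$ is
block triangular with identity diagonal blocks. Write each set of generators of
the ideal in terms of the other, and linearize along the common solution. This
gives matrices $C,C'$ over $\widehat\cD$ with $P=CQ$ and $Q=C'P$. Since
$\det S\neq0$ and $\widehat\cD$ is a domain, $Q$ can be cancelled on the right.
Thus $C'C=1$, and $C$ is invertible because $\widehat\cD$ is Noetherian.
Multiplying a matrix on either side by an invertible one does not change the
isomorphism class of its module. From $P=C\diag(S,1)V$ and its adjoint we obtain
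\[
\mathcal M(S)\cong\mathcal M(P)=\mathcal M(P^*)\cong\mathcal M(S^*)\,.
\]

Now filter $\widehat\cD$ by giving weight $2$ to $\partial_t$, weight $1$ to the
spatial derivatives and weight $0$ to the coefficients. Then
$\gr\widehat\cD=\R[[t,x]][\tau,\xi]$ is commutative and Noetherian. For such a
filtered ring, the support of the graded module associated with a good filtration
of a finitely generated module does not depend on the filtration
\cite[Appendix D]{HTT}.

The matrices $S$ and $S^*$ are homogeneous for these weights, once the last
component is shifted by one in the case of \eqref{eq:NS}. Hence $\mathcal M(S)$ is
the tensor product over $\R$ of $\R[[t,x]]$ with the graded cokernel of $S$ over
$\R[\tau,\xi]$. The grading defines a good filtration, with support
$\{\det S(\tau,\xi)=0\}$. In the same way, the support for $S^*$ is
$\{\det S(-\tau,-\xi)=0\}$. By \eqref{eq:det}, a real point with $|\xi|=1$ and
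$\tau=\nu$ lies in the first set and not in the second. This contradicts the
isomorphism.
\end{proof}

Combining Theorems \ref{thm:main} and \ref{thm:nogo}, we obtain the exact
condition on $\sigma$.

\begin{corollary}\label{cor:iff}
For a $1$-form $\sigma$ and a point $x_0$, the following are equivalent:
\begin{enumerate}[{\rm (1)}]
\item $\dd\sigma$ does not vanish to infinite order at $x_0$.
\item Near $x_0$, every system is equivalent to the field equations of a
hyperregular multicontact Lagrangian system with dissipation form $\sigma$.
\item Near $x_0$, the heat equation is equivalent to $\E^\sigma(L_0)$ for some
Lagrangian $L_0$.
\end{enumerate}
If $M$ is compact, then {\rm (2)} holds globally if and only if {\rm (1)} holds at
every point.
\end{corollary}
\begin{proof}
Only the global necessity needs a comment. If (1) fails at $x_0$, apply Theorem
\ref{thm:nogo} to any scalar system on $M$ that coincides with the heat equation
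in a chart around $x_0$.
\end{proof}

\section{Examples}\label{s:ex}

Unless otherwise stated, $M=\R\times\R^d$ and $\sigma=2x^1\dd t$. This is the
dissipation form of a damping coefficient that varies linearly in space. We have
$F_{1t}=2$ and $\bD_1=D_1$.

\subsection{Evolution equations}

Here $A_1=t'-t$. Let $f$ depend on $u_t$, on $u$ and on spatial derivatives of $u$
of any order. In \eqref{eq:div}, the terms with only spatial derivatives vanish at
$t'=t$, and we are left with
\begin{equation}\label{eq:evol}
\E^\sigma(D_1f)=\pd{f}{u_t}\,.
\end{equation}
Therefore every evolution system $u_t=K[u]$ is the Herglotz equation of
\[
L=D_1\big(\tfrac12|u_t|^2-u_t\cdot K[u]\big)-2x^1s^t\,.
\]
For the heat equation there is the second-order Lagrangian
\[
L=\tfrac\nu2|\nabla u|^2+u_t\,u_{1t}-2x^1s^t\,.
\]
This can be checked directly:
\[
\E^\sigma(u_tu_{1t})=-\bD_t\bD_1u_t+\tfrac12(\bD_1\bD_t+\bD_t\bD_1)u_t
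=\tfrac12[\bD_1,\bD_t]u_t=u_t\,.
\]

\begin{remark}
For the exact problem this order is optimal, whatever $\sigma$ is. If a
first-order $L_0(u)$ had Herglotz expression $u_t-\nu\nabla^2u$, the second-order
terms would force $L_0=\frac\nu2|\nabla u|^2+a^\mu(t,x,u)u_\mu+b(t,x,u)$. The
Herglotz expression of such a Lagrangian does not contain $u_t$.
\end{remark}

\subsection{The Navier--Stokes equations}

The inviscid part of \eqref{eq:NS} is a symmetric system for $(u,p)$, and the
viscous term is the Euler--Lagrange expression of $\frac\nu2|\nabla u|^2$. So
Theorem \ref{thm:second} applies for every $\sigma$ with nowhere vanishing
$\dd\sigma$, both to the time-dependent and to the steady equations. For
$\sigma=2x^1\dd t$, formula \eqref{eq:evol} shows that \eqref{eq:NS} is exactly
the Herglotz system of
\[
L=\frac\nu2|\nabla u|^2
+D_1\Big(\frac12|u_t|^2+u_t\cdot\big((u\cdot\nabla)u+\nabla p\big)+p_t\dv u\Big)
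-2x^1s^t\,.
\]

For the steady equations considered by Millikan, take $M=\R^d$ and
$\sigma=2x^1\dd x^2$. Let $w$ be the second component of $u$, and put
\[
f=\partial_2u\cdot\big((u\cdot\nabla)u+\nabla p\big)+\partial_2p\,\dv u
-\partial_2p\,\partial_2w+\big(\nu x^1-\tfrac12w\big)|\partial_2u|^2\,.
\]
The derivatives of $f$ with respect to $\partial_2u$ and $\partial_2p$ are
$(u\cdot\nabla)u+\nabla p+2\nu x^1\partial_2u$ and $\dv u$. On the other hand,
$\E^\sigma_u(\frac\nu2|\nabla u|^2)=-\nu\nabla^2u-2\nu x^1\partial_2u$. By
\eqref{eq:div1}, the steady Navier--Stokes equations are exactly the Herglotz
system of
\[
L=\tfrac\nu2|\nabla u|^2+D_1f-2x^1s^2\,,
\]
where $s^2$ is the second action variable.

\section{Conclusions and outlook}

Up to equivalence, the inverse problem for action-dependent field theories has a
simple answer: every system with as many equations as unknowns is a multicontact
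system. The dissipation forms that achieve this near a point are exactly those
that are not formally closed there. For constant curvature no auxiliary fields are
needed, if Lagrangians of higher order are allowed.

The result also limits what can be expected from the formalism. With a non-closed
dissipation form, the existence of a Lagrangian is no restriction on the
equations, and the Lagrangians constructed here need not share their symmetries.
Structural consequences must come from further hypotheses, such as closedness of
$\sigma$ or invariance of $L$.

We have not settled the following questions.
\begin{itemize}
\item Does Theorem \ref{thm:exact}, which uses no auxiliary fields, hold for every
$\sigma$ of finite type?
\item What is the least order of a Lagrangian in the original fields for a given
system, and which systems admit one of first order?
\item Does Theorem \ref{thm:nogo} hold for the steady Navier--Stokes equations?
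The invariant used in its proof does not distinguish their linearization from its
adjoint.
\item Which systems have a realization that is invariant under a prescribed group
of symmetries?
\end{itemize}

\end{document}
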